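\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\FF}{\mathbb F}

\title{An Elementary Proof of the Sharp Bound for Lines on Smooth Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Page, Ryan and Smith: the number of lines on a smooth surface of degree $d>3$ in $\PP^3$ never exceeds $d^2(d^2-3d+3)$, and it reaches this value only for the Fermat surfaces of degree $p^e+1$ in characteristic $p$. The proof rests on B\'ezout's theorem and one double count. It uses neither the Picard rank nor generalized quadrangles.
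\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary, self-contained proof of the following theorem of Page, Ryan and Smith \cite[Thm 1.1]{PRS}.

\begin{theorem}\label{main}
Over an algebraically closed field $k$, the number of lines on a smooth surface $S\subseteq\PP^3$ of degree $d>3$ is at most $d^2(d^2-3d+3)$. Equality holds if and only if
\begin{enumerate}
\item[(i)] the characteristic of $k$ is a prime $p$;
\item[(ii)] $d=p^e+1$ for a positive integer $e$; and
\item[(iii)] in suitable projective coordinates, $S$ is the Fermat surface
\begin{equation}\label{fermat}
x^{p^e+1}+y^{p^e+1}+z^{p^e+1}+w^{p^e+1}=0.
\end{equation}
\end{enumerate}
\end{theorem}

This theorem sharpened Koll\'ar's bound of $d^4$ \cite[Prop 53]{Kollar}. As far as we know, the only earlier proof for general $d$ is the one in \cite{PRS}. That proof controls the lines meeting a given line through Igusa's inequality for the Picard rank \cite{Igusa}. In the case of equality, it shows that the lines form a generalized quadrangle with $3$-regular triads, and identifies this quadrangle by a theorem of Thas \cite{Thas}. It then extracts a special configuration of $d^2$ lines and uses it to reduce the equation of $S$ in several stages. None of these steps is needed below.

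We use the following terminology, as in \cite{KKP,PRS}.

\begin{definition}
In characteristic $p>0$, a surface $\VV(f)\subseteq\PP^3$ is \emph{extremal} if there is a power $q>1$ of $p$ such that $f$ has degree $q+1$ and belongs to the ideal $(x^q,y^q,z^q,w^q)$.
\end{definition}

The smooth extremal surfaces are known to be the surfaces projectively equivalent to \eqref{fermat} \cite{Beauville,Shimada,KKP}, and their lines were counted in the theory of Hermitian surfaces \cite{BC,Segre65}. We include short proofs of what we need from both facts. Our main observation is that extremality can be detected from a single line:
\begin{quote}
Theorem \ref{rigid}: \emph{If one line on a smooth surface of degree $d>3$ is skew to $(d-1)^4$ lines of the surface, then the surface is extremal.}
\end{quote}

\subsection{Characteristic Zero and Quartics}
Over $\mathbb C$, the number of lines grows at most quadratically in $d$, by work of Clebsch \cite{Clebsch} and Segre \cite{Segre43}. Bauer and Rams obtained the bound $11d^2-30d+18$ in characteristic zero or $p>d$ \cite{BR}. For quartics, Rams and Sch\"utt showed that the maximum is $64$ outside characteristics $2$ and $3$ \cite{RS64}, and $112$ in characteristic $3$ \cite{RS112}. We do not use these results.

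\subsection{Sources of the Argument}
We assume no result of \cite{PRS}, but several ideas come from there. The bound $(d-1)^4$ for the lines skew to a given line, by B\'ezout's theorem in an affine chart of the Grassmannian, is in the proof of \cite[Thm 2.1]{PRS}. What we add is that these equations have no solutions at infinity, which gives finiteness directly and makes the case of equality accessible. The principle that equality in B\'ezout's theorem forces linear relations is applied in \cite[\S4]{PRS} to a different system, in two variables. Lemma \ref{pairs}(a) is essentially \cite[Lem 2.9]{PRS}. The number in Lemma \ref{pairs}(b) appears in \cite[Cor 2.14]{PRS} for surfaces attaining the bound.\footnote{The inequality for all smooth surfaces of degree $d>3$ is stated without proof in an unprinted comment in the arXiv source of \cite{PRS}.} There it is a consequence of the Picard rank estimate; here it replaces that estimate. Our double count is the one familiar from strongly regular graphs.

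\medskip

The proof occupies three sections. Section \ref{sec:bound} proves the upper bound, and shows that when it is attained, each line is skew to exactly $(d-1)^4$ others. Section \ref{sec:rigid} deduces extremality: the restrictions of the equation of $S$ to lines are confined to a four-dimensional space of binary forms, which we identify. Section \ref{sec:fermat} treats the Fermat surface and assembles the proof of Theorem \ref{main}.

From now on, $k$ is algebraically closed, $S=\VV(f)\subseteq\PP^3$ is a smooth surface of degree $d\geq3$, and
\[
q=d-1,\qquad\text{so that}\qquad d^2(d^2-3d+3)=q^4+q^3+q+1.
\]
We do not assume that $q$ is a prime power.

\section{Bounding the Number of Lines}\label{sec:bound}

This section establishes the inequality in Theorem \ref{main}, along with the one consequence of equality that we need.

\begin{theorem}\label{bound}
There are at most $q^4+q^3+q+1$ lines on $S$. If there are exactly this many, then each of them is skew to exactly $q^4$ of the others.
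\end{theorem}

We first bound the lines skew to one line (Proposition \ref{skew}) and the lines meeting two lines (Lemma \ref{pairs}). A double count then gives the theorem.

\subsection{B\'ezout's Theorem and Its Case of Equality}
The following is a standard form of the theorems of B\'ezout and Max Noether.

\begin{lemma}\label{bezout}
Let $F_0,\dots,F_d\in R=k[a_1,a_2,a_3,a_4]$ have degree at most $q$, and suppose that their homogeneous parts of degree $q$ have no common zero in $\PP^3$. Then the set $Z\subseteq k^4$ of common zeros of the $F_i$ has at most $q^4$ points. If it has exactly $q^4$, then the $F_i$ span a $k$-vector space of dimension at most four.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_4$ be general $k$-linear combinations of the $F_i$, with degree $q$ parts $G_1^+,\dots,G_4^+$. These four forms have no common zero in $\PP^3$, because each vanishes identically on no component of the zero locus of its predecessors. So they are a regular sequence, and the ideal they generate has a graded vector space complement $U\subseteq R$ of dimension $q^4$. By induction on the degree, each $F\in R$ can be written as
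\begin{equation}\label{division}
F=u+\sum_{j=1}^4c_jG_j,\qquad u\in U,\quad \deg c_j\leq \deg F-q.
\end{equation}
Indeed, write the leading form of $F$ as $u+\sum c_jG_j^+$ with homogeneous terms, and subtract $u+\sum c_jG_j$ from $F$ to lower its degree.

Every function on a finite subset of $Z$ is given by a polynomial, hence by an element of $U$. Therefore $|Z|\leq q^4$. If $|Z|=q^4$, the surjective evaluation map $U\to k^Z$ is also injective. Taking $F=F_i$ in \eqref{division}, we then find that $u=0$ and that the $c_j$ are constants.
\end{proof}

\subsection{Lines Skew to a Given Line}\label{setup}
Fix a line $L\subseteq S$, and choose coordinates with $L=\VV(x,y)$. Then
\begin{equation}\label{expansion}
f\equiv x\,g(z,w)+y\,h(z,w)\pmod{(x,y)^2}
\end{equation}
for binary forms $g,h$ of degree $q$. Along $L$, the gradient of $f$ is $(g,h,0,0)$. Since $S$ is smooth, \emph{$g$ and $h$ have no common zero in $\PP^1$}.

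The lines of $\PP^3$ skew to $L$ correspond bijectively to the points $a\in k^4$: they are the lines
\[
N_a=\VV(z-\ell_1,\ w-\ell_2),\qquad \ell_1=a_1x+a_2y,\quad \ell_2=a_3x+a_4y.
\]
The restriction of $f$ to $N_a$ is the binary form
\begin{equation}\label{restriction}
f_a=f(x,y,\ell_1,\ell_2)=\sum_{i=0}^dF_i(a)\,x^iy^{d-i},
\end{equation}
so $N_a\subseteq S$ precisely when all $F_i(a)$ vanish. By \eqref{expansion}, $f_a$ has degree at most $q$ in $a$, and its part of degree $q$ in $a$ is
\[
f_a^+=x\,g(\ell_1,\ell_2)+y\,h(\ell_1,\ell_2).
\]
In particular, if $(\ell_1,\ell_2)=(b\ell,c\ell)$ for a linear form $\ell\in k[x,y]$ and scalars $b,c$, then
\begin{equation}\label{rankone}
f_a^+=\ell^{\,q}\,\bigl(g(b,c)\,x+h(b,c)\,y\bigr).
\end{equation}

\begin{proposition}\label{skew}
At most $q^4$ lines of $S$ are skew to $L$. If there are exactly $q^4$, then $F_0,\dots,F_d$ span a vector space of dimension at most four.
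\end{proposition}

\begin{proof}
By Lemma \ref{bezout}, it is enough to show that $f_a^+\neq0$ for $a\neq0$. If $\ell_1$ and $\ell_2$ are linearly dependent, this follows from \eqref{rankone}, since $g$ and $h$ have no common zero. If they are independent, then $g(\ell_1,\ell_2)$ and $h(\ell_1,\ell_2)$ are coprime forms of degree $q\geq2$. The equation $f_a^+=0$ would make $g(\ell_1,\ell_2)$ divide $y$, which is impossible.
\end{proof}

\subsection{Lines Meeting Two Given Lines}
The second estimate depends on whether the two lines meet.

\begin{lemma}\label{pairs}
Let $L$ and $M$ be distinct lines on $S$. The number of other lines on $S$ meeting both is
\begin{enumerate}
\item[(a)] at most $q-1$, if $L$ meets $M$;
\item[(b)] at most $q^2+1$, if $L$ is skew to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The plane $H$ spanned by $L$ and $M$ is the tangent plane to $S$ at $L\cap M$. A third line on $S$ meeting both either passes through $L\cap M$ or contains two distinct points of $H$. In both cases it lies in $H$. But the plane curve $H\cap S$ contains at most $d=q+1$ lines, two of which are $L$ and $M$.

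(b) Take $L=\VV(x,y)$ and $M=\VV(z,w)$. Let $f_{i,j}$ be the part of $f$ of degree $i$ in $x,y$ and degree $j$ in $z,w$, so that
\[
f(sx,sy,tz,tw)=\sum_{i+j=d}s^it^jf_{i,j}(x,y,z,w).
\]
If the line joining $[x:y:0:0]\in M$ to $[0:0:z:w]\in L$ lies on $S$, then $f_{1,q}$ and $f_{q,1}$ vanish at $([x:y],[z:w])\in\PP^1\times\PP^1$. The form $f_{1,q}=xg+yh$ is irreducible, being linear in $x,y$ with coprime coefficients. Exchanging $L$ and $M$, we see that $f_{q,1}$ is irreducible too. Since $q\neq1$, these forms define distinct irreducible curves, of bidegrees $(1,q)$ and $(q,1)$. Such curves meet in at most $q^2+1$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose that $S$ has at least $q^4+q^3+q+1$ lines, possibly infinitely many. By Proposition \ref{skew}, each of them meets at least $q^3+q$ others.

Fix a line $L\subseteq S$. Let $n$ be the number of other lines on $S$ meeting $L$, and let $m$ be the number skew to $L$. Thus $n\geq q^3+q$ and $m\leq q^4$. We count the pairs $(K,M)$ of lines on $S$ such that $M$ is skew to $L$ and $K$ meets both $L$ and $M$.

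Each $M$ belongs to at most $q^2+1$ pairs, by Lemma \ref{pairs}(b). Each line $K\neq L$ meeting $L$ meets at least $q^3+q$ lines other than itself. One of these is $L$, and by Lemma \ref{pairs}(a) at most $q-1$ of the rest meet $L$. So $K$ belongs to at least $q^3$ pairs. Hence $n$ is finite, and
\[
(q^3+q)\,q^3\ \leq\ n\,q^3\ \leq\ m\,(q^2+1)\ \leq\ q^4(q^2+1).
\]
The two ends of this chain are equal. Therefore $n=q^3+q$ and $m=q^4$, and the number of lines on $S$ is exactly $m+n+1=q^4+q^3+q+1$.
\end{proof}

\section{One Line Detects Extremality}\label{sec:rigid}

We now prove the following criterion. By Theorem \ref{bound}, it applies to every surface of degree $d>3$ that attains the bound.

\begin{theorem}\label{rigid}
Suppose that $d>3$ and that some line $L\subseteq S$ is skew to $q^4$ lines of $S$. Then $k$ has characteristic $p>0$, the integer $q$ is a power of $p$, and $S$ is extremal.
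\end{theorem}

We keep the notation of \S\ref{setup}. The plan is to show that all the restrictions $f_a$ lie in $(x^q,y^q)$, and then to read off the monomials of $f$.

\begin{proof}
By Proposition \ref{skew}, the $F_i$ are $k$-linear combinations of four polynomials $G_1,\dots,G_4$. Substituting in \eqref{restriction} gives
\[
f_a=G_1(a)\,\varphi_1+\dots+G_4(a)\,\varphi_4
\]
for binary forms $\varphi_j$ independent of $a$. Let $W$ be the span of the $\varphi_j$. It contains every $f_a$, and, taking parts of degree $q$ in $a$, it contains every $f_a^+$. Now apply \eqref{rankone} with $[b:c]$ a zero of $h$, and then with $[b:c]$ a zero of $g$. This shows that
\[
x\ell^{\,q}\in W\quad\text{and}\quad y\ell^{\,q}\in W\qquad\text{for every linear form }\ell\in k[x,y].
\]
The choices $\ell=x$ and $\ell=y$ give four distinct monomials, so
\begin{equation}\label{W}
W=\langle\,x^{q+1},\ x^qy,\ xy^q,\ y^{q+1}\,\rangle .
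\end{equation}

Since $x(x+y)^q\in W$, we have $\binom qi=0$ in $k$ for $1\leq i\leq q-2$. As $q\geq3$, also $\binom q{q-1}=\binom q1=0$. Thus $q=0$ in $k$, so that $k$ has characteristic $p>0$, and $(x+y)^q=x^q+y^q$. Write $q=p^er$ with $p\nmid r$. The coefficient of $x^{p^e}y^{q-p^e}$ in $(x+y)^q=(x^{p^e}+y^{p^e})^r$ is $r\neq0$, which forces $q=p^e$.

Next, let $u,v\in k^4$ satisfy $u_1v_2\neq u_2v_1$. They span one of the lines $N_a$, and
\[
f(su+tv)=f_a(su_1+tv_1,\ su_2+tv_2).
\]
This form lies in $(s^q,t^q)$, because $f_a\in W\subseteq(x^q,y^q)$ and $q$ is a power of $p$. So for $2\leq i\leq q-1$, the coefficient of $s^it^{d-i}$ in $f(su+tv)$ vanishes on a dense set of pairs $(u,v)$, and hence for all $u,v$.

In particular, this coefficient vanishes when we multiply some of the variables $x,y,z,w$ by $s$ and the others by $t$. In other words, \emph{no monomial of $f$ has degree in $\{2,\dots,q-1\}$ with respect to any subset of the variables}. If some monomial of $f$ had all its exponents below $q$, it would therefore be squarefree. It would then have degree $2$ with respect to any two of its variables, which is excluded since $q\geq 3$. Hence $f\in(x^q,y^q,z^q,w^q)$.
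\end{proof}

\begin{remark}
The proof shows why cubics are exceptional. Binary cubics form a space of dimension four, so for $d=3$ the space \eqref{W} contains all of them and imposes no condition on $f$.
\end{remark}

\section{The Fermat Surface and Its Lines}\label{sec:fermat}

To finish, we need two known facts about extremal surfaces. The first is the normal form from \cite{Beauville,Shimada,KKP}, which we prove by Lang's argument \cite{Lang}.

\begin{lemma}\label{normal}
A smooth extremal surface is projectively equivalent to the Fermat surface of the same degree.
\end{lemma}

\begin{proof}
For a matrix $P$, let $P^*$ denote its transpose with every entry raised to the power $q$. The equation of the surface is $X^*AX=0$, where $X=(x,y,z,w)^T$ and $A$ is a $4\times4$ matrix. Its gradient is $X^*A$. If $A$ were singular, this would vanish for some $X\neq0$, giving a singular point of the surface. So $A$ is invertible.

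The substitution $X\mapsto PX$ replaces $A$ by $P^*AP$. The morphism $\mathrm{GL}_4\to\mathrm{GL}_4$ given by $P\mapsto P^*AP$ has the bijective differential $E\mapsto AE$ at the identity. It is therefore dominant, and its image contains a dense open set. The same holds with the identity matrix in place of $A$. The two images meet, so a change of coordinates takes $X^*AX$ to the Fermat form $X^*X$.
\end{proof}

The second fact goes back to \cite{BC,Segre65}. In view of Theorem \ref{bound}, a lower bound suffices.

\begin{lemma}\label{count}
In characteristic $p$, the Fermat surface of degree $d=p^e+1$ contains at least $d^2(d^2-3d+3)$ lines.
\end{lemma}

\begin{proof}
Rescale $z$ and $w$ so that the equation reads $x^d+y^d=z^d+w^d$. The surface contains the $d^2$ lines
\[
x=\lambda y,\quad z=\mu w\qquad(\lambda^d=\mu^d=-1),
\]
all of which meet $\VV(x,y)$. It also contains the lines
\[
z=\alpha x+\beta y,\quad w=\gamma(\alpha^qy-\beta^qx)\qquad(\alpha,\beta,\gamma\in\FF_{q^2},\ \ \alpha^d+\beta^d=\gamma^d=1),
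\]
which are pairwise distinct and skew to $\VV(x,y)$. Indeed, on such a line,
\[
z^d+w^d=(\alpha^qx^q+\beta^qy^q)(\alpha x+\beta y)+(\alpha y^q-\beta x^q)(\alpha^qy-\beta^qx)=x^d+y^d.
\]
The norm $\alpha\mapsto\alpha^d$ maps $\FF_{q^2}^\times$ onto $\FF_q^\times$ with fibers of size $d$. So there are $2d$ pairs $(\alpha,\beta)$ with $\alpha\beta=0$, there are $(q-2)d^2$ other pairs, and there are $d$ choices of $\gamma$. Altogether we have found
\[
d^2+d\bigl(2d+(d-3)d^2\bigr)=d^2(d^2-3d+3)
\]
lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Theorem \ref{bound}. If it is attained, the same theorem provides a line skew to $q^4$ others, so Theorem \ref{rigid} and Lemma \ref{normal} give (i), (ii) and (iii). Conversely, if these three conditions hold, then the bound is attained by Lemma \ref{count}.
\end{proof}

\end{document}
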